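\documentclass{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Classification of local stochastic dualities for exclusion processes with arbitrary exchange rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider exclusion processes with any number of particle types, in which neighbors exchange places at arbitrary positive rates depending on their types. We find all duality functions between two such processes that hold bond by bond, provided that no type occurs exactly once. They are spanned by explicit nestings of multi--species ASEP dualities. The proviso cannot be dropped in general. For two particle types we treat every particle number and all six jump rates. This family contains the type $A_2$ and type $C_2$ ASEP.

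The proof uses a quadratic algebra attached to the two processes and requires no integrability.
\end{abstract}

\section{Introduction}
In the asymmetric simple exclusion process (ASEP), particles hop to vacant neighboring sites, at one rate to the left and another to the right. Sch\"utz \cite{S} showed that ASEP is self--dual, which reduces exponential moments of its current to the evolution of a few particles.

Kuan \cite{K1} considered two types of particles with six jump rates. Following the method of \cite{CGRS}, he proved self--duality along two one--parameter families of rates, coming from $\mathcal U_q(\mathfrak{gl}_3)$ and $\mathcal U_q(\mathfrak{sp}_4)$. The first family was treated independently in \cite{BS1} and extended to any number of species in \cite{BS2,K2}. Later work obtained dualities from the Hecke algebra \cite{CdGW,K3}, found orthogonal duality functions \cite{CFG,FKZ}, and constructed processes of type $D$ \cite{KLLPZ}. These results exhibit particular functions at particular rates. In the converse direction, Redig and Sau \cite{RS} determined all factorized self--dualities for a class of one--species systems.

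This paper determines which rates admit a duality and what all the duality functions are. We allow any number of types and arbitrary positive rates, and the dual process may have different types and different rates. We assume no product form, only that the duality holds on each bond separately, as those built from quantum group symmetries do. If no type occurs exactly once, every such duality is assembled from multi--species ASEP dualities by merging types and by passing to subsequences of particles. In particular, the self--duality of the type $C_2$ ASEP comes from two nested copies of ordinary ASEP, and it persists on a four--parameter family of rates. Types that occur exactly once can produce further dualities. We find all of these for two particle types on at least four sites, but we do not classify them for more types.

Several ingredients come from elsewhere. The groups of types that can be merged are the modules, or clans, of \cite{ER}. Rates organized by such groups appear as league hierarchies in the study of mixing times \cite{BMRS,MS}. Our quadratic algebra is a two--process version of the construction of \cite{FRT}, and is close to the multiparameter quantum matrices of \cite{AST}, although it usually has no PBW basis. The number $\mu$ in Section \ref{Three} is related to the angle between neighboring bond projections, and such projections also underlie the proof of Fill's spectral gap conjecture by Greaves and Zhu \cite{GZ}.

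Section \ref{Overview} describes the processes, states the results and constructs the duality functions. Section \ref{Algebra} develops the quadratic algebra. Section \ref{General} proves the classification for any number of types, and Section \ref{Two} completes the case of two types.

\section{Overview}\label{Overview}

\subsection{Description}
A \emph{rate system} is a finite set $A$ of letters together with numbers $g_{ab}>0$ for $a\neq b$. The letters are the particle types, with the empty site counted as one of them. We put $g_{aa}=1$. In a configuration $\eta\in A^L$, neighboring letters $ab$ become $ba$ at rate $g_{ab}$. The generator is $\sum_{i=1}^{L-1}H_i$, where
$$
(H_iF)(\eta)=g_{\eta_i\eta_{i+1}}\big(F(s_i\eta)-F(\eta)\big)
$$
and $s_i$ exchanges sites $i$ and $i+1$. The \emph{sector} $S_\alpha$ consists of the configurations in which each letter $a$ occurs $\alpha_a$ times. A letter with $\alpha_a=1$ is a \emph{singleton}. Each $H_i$ is self--adjoint with respect to the weights
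$$
\pi_A(\eta)=\prod_{i<j}g_{\eta_j\eta_i}.
$$
The \emph{rate pair} of two distinct letters is the unordered pair $\{g_{ab},g_{ba}\}$, and their \emph{speed} is $\lambda_{ab}=g_{ab}+g_{ba}$.

For $A=\{0,1,2\}$ these are the processes of \cite{K1}, where the rates $g_{ij}$ and $g_{ji}$ are written $R(i,j)$ and $L(i,j)$ for $(i,j)=(1,0),(2,0),(1,2)$. Both families studied there have $g_{01}=g_{02}=1$ and $g_{10}=g_{20}=q^{-2}$. Type $A_2$ has $(g_{21},g_{12})=(1,q^{-2})$. Type $C_2$ has $g_{21}/g_{12}=q^4$ and a specific value of $g_{21}$.

A rate system is \emph{uniform} if its letters can be ordered so that $g_{ab}=r$ and $g_{ba}=r'$ whenever $a<b$. This is the multi--species ASEP, with $r=r'$ allowed. A one--letter system counts as uniform, with any rate pair.

A nonempty set $N\subseteq A$ is a \emph{module} if, for every $e\notin N$, the rates $g_{ae}$ and $g_{ea}$ do not depend on $a\in N$. A \emph{lumping} is a surjection $\phi:A\to C$ of rate systems with $g_{ab}=g_{\phi a,\phi b}$ whenever $\phi a\neq\phi b$. The fibers $A_t=\phi^{-1}(t)$ of a lumping are modules, and every partition into modules arises in this way. We write $\phi\eta$ for the lumped configuration, and $\eta^t$ for the subsequence of $\eta$ formed by the letters in $A_t$.

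\subsection{Duality results}
Let $A$ and $B$ be rate systems, with bond generators $H_i$ and $H_i'$. We write $g$ for the rates of both.

\begin{definition}
A function $D(\eta,\xi)$ on $S_\alpha\times S_\beta\subseteq A^L\times B^L$ is a \emph{local duality} if $H_iD=H_i'D$ for every $i$, where $H_i$ acts on $\eta$ and $H_i'$ acts on $\xi$.
\end{definition}

The term is taken from \cite{CdGW}. An equivalent condition is that $\mathbb E_\eta[D(\eta(t),\xi)]=\mathbb E_\xi[D(\eta,\xi(t))]$ continues to hold when the clock of each bond is multiplied, in both processes, by an arbitrary positive constant. Some such condition is needed for a meaningful classification, since in any reversible finite chain every polynomial in the generator gives a self--duality.

An \emph{ASEP duality} is a local duality between two uniform systems with the same rate pair. These are classical. The $H_i$ then generate a Hecke algebra, the sectors are its permutation modules, and the intertwiners come from $\mathcal U_q(\mathfrak{gl}_n)$ \cite{J}. By \cite{DJ}, the dimension of the space of ASEP dualities on $S_\alpha\times S_\beta$ is the number of non--negative integer matrices with row sums $\alpha$ and column sums $\beta$.

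\begin{definition}
A \emph{nested duality} is a function of the form
\begin{equation}\label{nested}
D(\eta,\xi)=\frac{1_{\{\phi\eta=\psi\xi\}}}{\pi_C(\phi\eta)}\prod_{t\in C}D_t(\phi_t\eta^t,\psi_t\xi^t).
\end{equation}
Here $\phi:A\to C$ and $\psi:B\to C$ are lumpings onto a common rate system, which may have just one letter. For each $t$, the maps $\phi_t$ and $\psi_t$ lump $A_t$ and $B_t$ onto uniform systems with the same rate pair, and $D_t$ is an ASEP duality between these.
\end{definition}

\begin{theorem}\label{Main}
Let $A$ and $B$ be arbitrary rate systems. Nested dualities are local dualities in all sectors. If every letter of $A$ occurs at least twice in $\alpha$ and every letter of $B$ occurs at least twice in $\beta$, then the nested dualities span all local dualities on $S_\alpha\times S_\beta$.
\end{theorem}

Absent letters can be deleted from $A$ and $B$, so the hypothesis only excludes singletons. The theorem also constrains dual processes of any other kind.

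\begin{corollary}\label{AnyDual}
Let every letter of $A$ occur at least twice in $\alpha$. Suppose that $D$ is a function on $S_\alpha\times Y$ with $H_iD=H_i'D$, for some finite set $Y$ and arbitrary linear operators $H_i'$ on $\mathbb R^Y$. Then the span of the functions $D(\cdot,y)$ is the range of a linear combination of nested self--dualities.

Suppose in addition that $|A|\geq3$, that the only modules are $A$ and single letters, and that no nontrivial permutation of $A$ preserves both $g$ and $\alpha$. Then $D$ does not depend on $\eta$ unless $|Y|\geq|S_\alpha|-1$.
\end{corollary}

For two particle types the answer can be written out in every sector. For words $\eta,\xi$ in the letters $0,1$, let $N_i(\eta)$ be the number of $1$'s strictly to the right of site $i$, and put
$$
K^\rho_v(\eta,\xi)=\prod_{i:\ \eta_i=\xi_i=1}\Big(1+v\,\rho^{\,i+N_i(\eta)+N_i(\xi)}\Big),\qquad v\in\mathbb R.
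$$
Up to conventions, these are the $q$--Krawtchouk dualities of \cite{CFG} for ASEP. A three--letter system is either uniform, which is the classical case above, or falls under one part of the next theorem after relabeling.

\begin{theorem}\label{TwoTypes}
Let $A=B=\{0,1,2\}$ with the same positive rates, let $L\geq4$, and let $\alpha,\beta$ be any sectors.

(1) Suppose that $g_{10}=g_{20}$, $g_{01}=g_{02}$ and $\{g_{12},g_{21}\}\neq\{g_{10},g_{01}\}$. Put $\rho=g_{01}/g_{10}$ and $\sigma=g_{21}/g_{12}$. Let $\bar\eta_i=1_{\{\eta_i\neq0\}}$, and let $\hat\eta$ be the sequence of nonzero letters of $\eta$, with each $2$ rewritten as $0$. Then
\begin{equation}\label{families}
K_v^\rho(\bar\eta,\bar\xi)\qquad\text{and}\qquad 1_{\{\bar\eta=\bar\xi\}}\,K_v^\sigma(\hat\eta,\hat\xi)\prod_{i:\ \eta_i\neq0}\rho^{\,i}
\end{equation}
are local self--dualities for all $v$. With $k=\alpha_1+\alpha_2$ and $k'=\beta_1+\beta_2$, they span a space of dimension
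$$
m=1+\min(k,L-k,k',L-k')+1_{\{k=k'\}}\min(\alpha_1,\alpha_2,\beta_1,\beta_2).
$$
Call $\alpha$ \emph{resonant} if $\lambda_{12}=\lambda_{01}$ and $\alpha_1=\alpha_2=1$. If neither sector is resonant, the functions \eqref{families} span all local self--dualities. Otherwise the local self--dualities are ASEP dualities up to an explicit change of basis. Their dimension is $m+1_{\{0<k'<L\}}$ if only $\alpha$ is resonant, and $m+3=7$ if both sectors are.

(2) Suppose that there is no two--letter module. If $\alpha$ or $\beta$ contains all three letters, the local self--dualities are spanned by the constant function and the functions $1_{\{\xi=\theta\eta\}}/\pi_A(\eta)$, where $\theta$ is a permutation preserving the rates. Such a $\theta$ is the identity unless $g_{01}=g_{12}=g_{20}$ and $g_{10}=g_{21}=g_{02}$, when the rotations also occur. If each sector contains at most two letters, the local self--dualities are ASEP dualities when the rate pairs agree, and constants otherwise.
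\end{theorem}

\noindent\textbf{Remark}. The type $C_2$ ASEP is the case $\rho=q^2$, $\sigma=q^4$ of part (1). Neither the relation $\sigma=\rho^2$ nor the special value of $g_{21}$ is needed for duality.

\medskip
\noindent\textbf{Remark}. Theorem \ref{Main} is false if singletons are allowed. In part (1) the only nontrivial module is $\{1,2\}$, so on a resonant sector every nested self--duality lies in the span of \eqref{families}. This gives $4$ dimensions out of $7$. The failure can be much larger. Take $n\geq3$ singletons with $g_{ab}=\frac12\big(1+\frac1{z_a-z_b}\big)$, where the $z_a$ are real numbers more than $1$ apart. The operators $1+2H_i$ are then those of Young's seminormal form, and they give the regular representation of the symmetric group. The local self--dualities have dimension $n!$, while the nested ones have dimension $2$.

\subsection{Construction}\label{Construction}
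Nested dualities are built by two operations.

\begin{proposition}\label{Operations}
(a) If $\phi:A\to\bar A$ and $\psi:B\to\bar B$ are lumpings and $\bar D$ is a local duality between $\bar A$ and $\bar B$, then the \emph{pullback} $\bar D(\phi\eta,\psi\xi)$ is a local duality.

(b) If $\phi:A\to C$ and $\psi:B\to C$ are lumpings and each $D_t$ is a local duality between $A_t$ and $B_t$, then the \emph{induced} function
$$
\frac{1_{\{\phi\eta=\psi\xi\}}}{\pi_C(\phi\eta)}\prod_{t\in C}D_t(\eta^t,\xi^t)
$$
is a local duality.

Both operations take nested dualities to nested dualities.
\end{proposition}
\begin{proof}
Part (a) holds because $H_i$ acts on functions of $\phi\eta$ as the bond generator of $\bar A$, and likewise for $H_i'$.

For (b), fix a bond $i$. If $\phi\eta$ and $\psi\xi$ are both constant across it, the relation is either $0=0$ or a relation for one $D_t$. If neither is constant across it, the exchanges do not alter the subsequences, and the relation is detailed balance for $\pi_C$. If exactly one is constant across it, the indicator vanishes in every term.

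Pullbacks of nested dualities are nested because compositions and restrictions of lumpings are lumpings. If each $D_t$ in (b) is nested with common quotient $C_t$, then the induced function is nested with common quotient $\bigsqcup_tC_t$. The weight of this system is the product of $\pi_C$ and the $\pi_{C_t}$.
\end{proof}

This proves the first assertion of Theorem \ref{Main}. Next, the duality relation can be written as
\begin{equation}\label{determined}
D(s_i\eta,\cdot)=\big(1+g_{\eta_i\eta_{i+1}}^{-1}H_i'\big)D(\eta,\cdot).
\end{equation}
Thus a local duality is determined by its values at a single $\eta$.

\begin{lemma}\label{ASEP}
For the letters $0,1$ and $\rho=g_{01}/g_{10}$, the functions $K_v^\rho$ span the local self--dualities between the sectors with $k$ and $k'$ particles. This space has dimension $1+\min(k,L-k,k',L-k')$.
\end{lemma}
\begin{proof}
An exchange at bond $i$ does not affect the factors at other sites. If one configuration reads $00$ or $11$ at the bond, then $K_v^\rho$ is unchanged by an exchange in the other. In the remaining case the bond contributes $1+z$ at $(10,10)$, $1+\rho z$ at $(01,01)$, and $1$ otherwise, for some $z$. These values satisfy the duality relation.

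Let $\eta_0=0^{L-k}1^k$. For any local duality, \eqref{determined} shows that $D(\eta_0,\xi)$ depends only on the number $j$ of particles of $\xi$ among the last $k$ sites. This number takes $1+\min(k,L-k,k',L-k')$ values. Finally, the polynomials $K_v^\rho(\eta_0,\xi)=\prod_{l<j}(1+v\rho^{L+l})$ have distinct degrees in $v$. As $v$ varies, they therefore span all functions of $j$.
\end{proof}

\section{Quadratic Algebra}\label{Algebra}
Singletons are allowed throughout this section.

\subsection{Notation}
Letters of $A$ are called \emph{rows} and denoted $a,b,e,h$. Letters of $B$ are called \emph{columns} and denoted $c,d,f$. Write $(\eta,\xi)$ as the noncommutative monomial $x_{\eta_1\xi_1}\cdots x_{\eta_L\xi_L}$, and extend $D$ linearly, by zero outside its sectors. A local duality is then a linear functional on the algebra with generators $x_{ac}$ and relations
\begin{equation}\label{rel}
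x_{ac}x_{bd}-x_{ad}x_{bc}=g_{ab}\Delta^{ab}_{cd},\qquad x_{ac}x_{bd}-x_{bc}x_{ad}=g_{cd}\Delta^{ab}_{cd},
\end{equation}
where the first equation defines $\Delta^{ab}_{cd}$. This element is antisymmetric in $a,b$ and in $c,d$. Generators in the same row or column commute, and in general
\begin{equation}\label{comm}
x_{ac}x_{bd}-x_{bd}x_{ac}=(g_{ab}-g_{dc})\Delta^{ab}_{cd}=(g_{cd}-g_{ba})\Delta^{ab}_{cd}.
\end{equation}
Hence $\Delta^{ab}_{cd}=0$ unless $\lambda_{ab}=\lambda_{cd}$. Call $\Delta^{ab}_{cd}$ \emph{bad} if the rate pairs of $a,b$ and of $c,d$ differ. For a given $D$, an element $F$ is \emph{alive} if $D(uFv)\neq0$ for some monomials $u,v$, and \emph{dead} otherwise.

There are two symmetries. \emph{Transposition} exchanges $A$ and $B$. \emph{Reflection} reverses all monomials and exchanges every $g_{ab}$ with $g_{ba}$, in both systems.

Freezing the sites outside an interval gives a local duality on the interval. So by \eqref{determined}, if $D(FwF')\neq0$ for a monomial $w$, then the same holds for some monomial whose rows are those of $w$ in any prescribed order. The same is true for columns. We call this \emph{straightening} $w$.

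Finally, we normalize the rates. The nonzero eigenvalues of $H_i$ are the numbers $-\lambda_{ab}$. Multiplying each rate in both systems by a positive function of its speed therefore replaces $H_i$ and $H_i'$ by the same polynomial in them. This can be undone if distinct speeds stay distinct, so it does not change the local dualities. It also preserves modules, lumpings, equalities of speeds or rate pairs, the ratios $g_{ab}/g_{ba}$, and $\pi$ up to a constant in each sector. For a generic multiplier, equal rates force equal speeds. We may thus assume from now on that, for any two pairs of distinct letters taken from either system,
\begin{equation}\label{normal}
g_{ab}=g_{a'b'}\quad\Longrightarrow\quad g_{ba}=g_{b'a'}.
\end{equation}

\subsection{Three sites}\label{Three}
For $a\neq b$, define
\begin{gather*}
\kappa_{ab}=g_{ab}g_{ba},\qquad
\mu(a,b;e)=g_{ab}g_{be}+g_{ba}g_{ae}-g_{ae}g_{be}=\kappa_{ab}-(g_{ae}-g_{ab})(g_{be}-g_{ba}),\\
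I(a,b)=\{e:\mu(a,b;e)=\kappa_{ab}\}=\{e: g_{ae}=g_{ab}\text{ or }g_{be}=g_{ba}\},
\end{gather*}
and similarly for columns. The set $I(a,b)$ contains $a$ and $b$, and by \eqref{normal} it is invariant under reflection. If the three speeds in a triple of distinct letters all equal $\lambda$, then $\lambda\mu(a,b;e)=g_{ab}g_{be}g_{ea}+g_{ba}g_{eb}g_{ae}$. In that case $\mu$ is symmetric in the three letters and invariant under reflection.

\begin{lemma}
There are elements $\delta=\delta^{abe}_{cdf}$ and $\delta'=\delta'^{\,abe}_{cdf}$, antisymmetric in the rows and in the columns, such that with $\Omega=\delta-\delta'$,
\begin{align}
\Delta^{ab}_{cd}x_{ef}+\Delta^{ab}_{df}x_{ec}+\Delta^{ab}_{fc}x_{ed}&=g_{ae}g_{be}\,\delta,\label{A1}\\
\Delta^{ab}_{cd}x_{ef}+\Delta^{be}_{cd}x_{af}+\Delta^{ea}_{cd}x_{bf}&=g_{cf}g_{df}\,\delta',\label{A2}\\
\big(\mu(a,b;e)-\mu(c,d;f)\big)\Delta^{ab}_{cd}x_{ef}&=g_{ae}g_{be}g_{cf}g_{df}\,\Omega.\label{M}
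\end{align}
\end{lemma}
\begin{proof}
Let $\Lambda$ be the signed sum of $x_{ac}x_{bd}x_{ef}$ over the six permutations of the columns. Grouping terms by the last or the first column gives
$$
\Lambda=g_{ab}\sum_{\rm cyc}\Delta^{ab}_{cd}x_{ef}=g_{be}\sum_{\rm cyc}x_{ac}\Delta^{be}_{df},
$$
with cyclic sums over $c,d,f$. So $\delta=\Lambda/(g_{ab}g_{ae}g_{be})$ is antisymmetric in $a,b$ and in $b,e$. This proves \eqref{A1}, and \eqref{A2} is its transpose.

For \eqref{M}, let $D$ be any local duality on three sites, and put $T=D(\Delta^{ab}_{cd}x_{ef})$. Then $H_1D=H_1'D=-g_{ab}g_{cd}T$. Operators on rows commute with operators on columns, so $H_1H_2H_1D=H_1'H_2'H_1'D$. For any function $T(abe)$ that is antisymmetric in $a,b$, expanding the definitions gives
$$
H_1H_2(g_{ab}T)=g_{ab}\Big\{\mu(a,b;e)T(abe)+g_{ae}g_{be}\big[T(abe)+T(bea)+T(eab)\big]\Big\}.
$$
Apply this to the rows and to the columns, and substitute \eqref{A2} and \eqref{A1}.
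\end{proof}

\begin{lemma}\label{Repeat}
Let $\Delta=\Delta^{ab}_{cd}$.

(i) $\Delta x_{af}=0$ unless $\mu(c,d;f)=\kappa_{ab}$. In particular, a bad $\Delta$ is annihilated on both sides by $x_{ac},x_{ad},x_{bc},x_{bd}$.

(ii) Suppose that $f\notin I(c,d)$ and that $\Delta x_{af}$ or $x_{af}\Delta$ is alive. Then $\Delta^{ab}_{df}$ and $\Delta^{ab}_{fc}$ are alive, all speeds among $c,d,f$ equal $\lambda_{ab}$, and $\mu(c,d;f)=\kappa_{ab}$.

(iii) If $g_{cf}=g_{df}$, then $g_{ab}\Delta x_{af}=g_{cf}x_{af}\Delta$.
\end{lemma}
\begin{proof}
Since $\Omega$ vanishes when a row is repeated, (i) follows from \eqref{M} and its reflection. Put $y_f=\Delta^{ab}_{cd}x_{af}$ and $z_f=x_{af}\Delta^{ab}_{cd}$, and define $y_c,y_d,z_c,z_d$ by cyclic permutation of $c,d,f$. By \eqref{A1} and its reflection,
\begin{equation}\label{Plucker}
y_c+y_d+y_f=0,\qquad z_c+z_d+z_f=0.
\end{equation}
In $g_{ab}y_f=(x_{ac}x_{bd}-x_{ad}x_{bc})x_{af}$, move row $b$ to the right using \eqref{rel}. The result is
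$$
g_{ab}y_f=-g_{df}z_c-g_{cf}z_d,
$$
which gives (iii).

If $\Delta^{ab}_{df}$ is dead, then so are $y_c$ and $z_c$. The cyclic shift $g_{ab}y_c=-g_{fc}z_d-g_{dc}z_f$ then shows that $(g_{fc}-g_{dc})z_f$ is dead. By reflection, so is $(g_{cf}-g_{cd})y_f$. Both coefficients are nonzero when $f\notin I(c,d)$, which contradicts the hypothesis of (ii). The same argument applies to $\Delta^{ab}_{fc}$. The rest of (ii) follows from \eqref{comm} and (i).
\end{proof}

\subsection{Inactive pairs and diagonal dualities}
A pair of rows $a,b$ is \emph{inactive} for $D$ if $D(\Delta^{ab}_{cd}w)=0$ for all $c,d$ and all monomials $w$. This means that $D$ does not change when $ab$ is replaced by $ba$ at the first two sites of $\eta$.

\begin{lemma}\label{Inactive}
Assume that every row occurs in $\alpha$.

(i) If $a,b$ is inactive, then $D(\Delta^{ae}_{cf}x_{bd}w)=D(\Delta^{be}_{cf}x_{ad}w)$. Consequently inactivity is an equivalence relation.

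(ii) If all pairs in a module $N$ are inactive, then $D$ is a pullback from the system in which $N$ is lumped to one letter.
\end{lemma}
\begin{proof}
(i) By \eqref{A1} and \eqref{M}, $D$ vanishes on $\delta w$ and $\Omega w$ for the rows $a,b,e$, and hence on $\delta'w$. Now use \eqref{A2}. Transitivity follows by straightening.

(ii) Consider the configurations $\eta$ with the $n$ letters from $N$ at the first $n$ sites and a fixed arrangement of the other letters. Let $U$ be the span of the restrictions of the functions $D(\cdot,\xi)$ to these configurations. It is invariant under $H_1,\ldots,H_{n-1}$, and $H_1U=0$.

Suppose that $H_iU=0$ with $i\leq n-2$, and freeze all sites except $i,i+1,i+2$. An element of $U$ is then a function $F$ of the last of these three letters. Since $H_iH_{i+1}F=0$,
$$
g_{ae}(F(a)-F(e))=g_{be}(F(b)-F(e))
$$
for each ordering $a,b,e$ of the three letters. Taking $F(e)$ to be the median value shows that $F$ is constant. So $H_{i+1}U=0$, and by induction $U$ consists of constants.

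The orthogonal projection $P$ onto functions of the lumped configuration commutes with every $H_i$. Thus $PD$ is a local duality, and it agrees with $D$ at the configurations just considered. By \eqref{determined}, $D=PD$.
\end{proof}

Given any maps $\phi,\psi$ from $A,B$ to a common set, call $x_{ac}$ \emph{diagonal}, in block $t$, if $\phi a=\psi c=t$. A monomial is diagonal if all its factors are.

\begin{lemma}\label{Diagonal}
Let $E$ be a local duality that vanishes whenever the first factor is not diagonal.

(i) $E$ is supported on diagonal monomials.

(ii) If $x_{ac}$ and $x_{bd}$ are factors from different blocks of a monomial in the support, then $g_{ab}=g_{cd}$. Replacing adjacent such factors $x_{ac}x_{bd}$ by $x_{bd}x_{ac}$ multiplies $E$ by $g_{ba}/g_{ab}$.

(iii) Assume that every letter occurs. Let $\phi^*:A\to C$ be the lumping onto the coarsest partition into modules that refines the fibers of $\phi$. Then $E$ is a sum of local dualities with disjoint supports, each supported on the monomials that are diagonal for $\phi^*$ and one lumping $\psi^*:B\to C$.
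\end{lemma}
\begin{proof}
(i) Induct on the position of the first non--diagonal factor $x_{bd}$, and let $x_{ac}$ precede it. At least one of $x_{ad},x_{bc}$ is not diagonal. So with the other factors fixed, $E$ vanishes on $x_{bd}x_{ac}$ and on one of $x_{ad}x_{bc}$, $x_{bc}x_{ad}$. By \eqref{rel} it vanishes on $\Delta^{ab}_{cd}$, and then on $x_{ac}x_{bd}$.

(ii) For adjacent factors, $E$ vanishes on $x_{ad}x_{bc}$ and $x_{bc}x_{ad}$, so both claims follow from \eqref{rel}. Any two factors from different blocks can be made adjacent by such exchanges.

(iii) Suppose that a fiber $A_t$ is not a module, so that $a\mapsto g_{ae}$ is not constant on $A_t$ for some $e\notin A_t$. Let $W$ be in the support, and let $x_{ef}$ be a factor of $W$ in row $e$. By (ii), every factor $x_{ac}$ of $W$ in block $t$ has $g_{ae}=g_{cf}$. So $c\mapsto g_{cf}$ is a function on $B_t$ that can be read off either from the factors in block $t$ or from any one factor in row $e$.

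The monomials of the support that appear together in a duality relation give the same function. Indeed, they share a factor in row $e$ if the bond lies within block $t$, and they share their factors in block $t$ otherwise. Sorting the support by this function therefore splits $E$ into local dualities. Each of them is diagonal for a finer labeling, in which $A_t$ is divided according to the value of $g_{ae}$.

Repeat until all row fibers are modules. No step divides a module contained in a fiber, so the process ends at $\phi^*$. The final column labelings are lumpings by (ii).
\end{proof}

\section{Any Number of Types}\label{General}
In this section every letter occurs at least twice, and $D$ is a local duality.

\subsection{Local constraints}
\begin{proposition}\label{Bad}
Every bad $\Delta^{ab}_{cd}$ is dead.
\end{proposition}
\begin{proof}
Suppose that some bad element is alive. Its two speeds agree, and we scale time so that they equal $1$. Among the live bad elements of speed $1$, choose $\Delta=\Delta^{ab}_{cd}$ with $\min(\kappa_{ab},\kappa_{cd})$ least. After transposing, $X:=\kappa_{ab}<Y:=\kappa_{cd}$. Write $X=p(1-p)$ with $p<1/2$.

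First we show that if $\Delta x_{af}$ or $x_{af}\Delta$ is alive, then
\begin{equation}\label{twin}
g_{cf}=g_{df}\in\{p,1-p\}.
\end{equation}
By Lemma \ref{Repeat}(i), $f\notin I(c,d)$. By part (ii), the speeds among $c,d,f$ are $1$, $\mu(c,d;f)=X$, and $\Delta^{ab}_{cf}$ and $\Delta^{ab}_{df}$ are alive. Minimality gives $\kappa_{cf},\kappa_{df}\geq X$, that is, $(g_{cf},g_{df})\in[p,1-p]^2$. Also $p<g_{cd}<1-p$. The expression
$$
\mu(c,d;f)=g_{cd}g_{df}+g_{dc}g_{cf}-g_{cf}g_{df}
$$
is affine in each of $g_{cf}$ and $g_{df}$. It equals $X$ at the corners $(p,p)$ and $(1-p,1-p)$, and it exceeds $X$ at the other two corners. This proves \eqref{twin}. By Lemma \ref{Repeat}(iii), $x_{af}$ can then be moved across $\Delta$.

Now let $D(u\Delta v)\neq0$. There are no singletons, so $uv$ contains row $a$ and column $c$. After reflecting, assume that $v$ contains column $c$. If $v$ does not contain row $a$, straighten $u$ to end in row $a$ and move that factor across $\Delta$. Straighten $v$ to begin with some $x_{af}$, where $f\neq c$ because $\Delta x_{ac}=0$. Then straighten the remainder to begin in column $c$. Thus $\Delta x_{af}x_{ec}$ is alive for some $e$, and \eqref{twin} holds.

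Since $\Delta x_{ac}=0$, the relations \eqref{rel} show that $\Delta\Delta^{ae}_{cf}$ and $\Delta x_{ec}$ are alive. By the transpose of Lemma \ref{Repeat}, $\mu(a,b;e)=Y$, so $e\notin I(a,b)$ and the speeds among $a,b,e$ are $1$. As $\kappa_{cf}=X\neq Y$, the same lemma gives $x_{bc}\Delta^{ae}_{cf}=0$. Hence, by \eqref{rel},
$$
x_{bd}x_{ac}\Delta^{ae}_{cf}=g_{dc}\,\Delta\Delta^{ae}_{cf}\qquad\text{and}\qquad x_{ac}x_{bd}\Delta^{ae}_{cf}=g_{ab}\,\Delta\Delta^{ae}_{cf}
$$
are both alive. The first forces $\kappa_{ae}=\kappa_{cf}=X$. So $\Delta^{ae}_{cd}$ is bad. Since $g_{ae}\neq g_{ab}$, we also have $\{g_{ab},g_{ae}\}=\{p,1-p\}$, and one of these rates equals $g_{fc}$.

For the second, note that $\mu(a,b;e)\neq\mu(c,d;f)$. By the reflection of \eqref{M}, the elements $x_{bd}\Delta^{ae}_{cf}$, $x_{ef}\Delta^{ab}_{cd}$ and $x_{bf}\Delta^{ae}_{cd}$ are nonzero scalar multiples of one another. Therefore
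$$
x_{ac}x_{ef}\Delta^{ab}_{cd}\qquad\text{and}\qquad x_{ac}x_{bf}\Delta^{ae}_{cd}
$$
are both alive. But by \eqref{comm}, $x_{ac}$ commutes with $x_{ef}$ if $g_{ae}=g_{fc}$, and with $x_{bf}$ if $g_{ab}=g_{fc}$. So one of the two elements is zero by Lemma \ref{Repeat}(i), a contradiction.
\end{proof}

\begin{proposition}\label{Probe}
$D(\Omega^{abe}_{cdf}w)=0$ for all $w$. Consequently, if $D(\Delta^{ab}_{cd}x_{ef}w)\neq0$, then $e\in I(a,b)$ exactly when $f\in I(c,d)$.
\end{proposition}
\begin{proof}
The second statement follows from the first, \eqref{M} and Proposition \ref{Bad}.

Suppose that $D(\Omega^{abe}_{cdf}w)\neq0$. By \eqref{M}, the two triples have different values of $\mu$, and all nine elements $\Delta$ formed from them are alive. So all six pairs have one rate pair $\{r,r'\}$. Put $X=rr'$. A triple with a single rate pair is either uniform, with $\mu=X$, or cyclic, with $\mu=X+(r-r')^2$. After transposing, the rows are uniform and $g_{cd}=g_{df}=g_{fc}=r\neq r'$. Straighten $w$ to the form $x_{hc}w'$.

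Suppose first that $h\notin I(a,b)$, possibly after permuting $a,b,e$. Then $\Delta^{ab}_{cd}x_{hc}=\Delta^{ab}_{cf}x_{hc}=0$ by the transpose of Lemma \ref{Repeat}(i). By \eqref{M}, both $\Delta^{ab}_{cd}x_{ef}x_{hc}$ and $\Delta^{ab}_{cf}x_{ed}x_{hc}$ are alive. The commutators of $x_{hc}$ with $x_{ef}$ and $x_{ed}$ are $(g_{he}-r)\Delta^{he}_{cf}$ and $(g_{he}-r')\Delta^{he}_{cd}$. Either one of them is zero, or both are dead by Proposition \ref{Bad}. This is a contradiction.

So $\mu(a,b;h)=\mu(e,a;h)=X$. For an ordering $i,j,l,m$ of $a,b,e,h$, put $O(ijl;m)=D(\Omega^{ijl}_{cdf}x_{mc}w')$. The element $\Delta^{ij}_{df}x_{lc}x_{mc}$ is symmetric in $l,m$. By \eqref{M}, it follows that
\begin{center}
$O(ijl;m)$ and $O(ijm;l)$ have the same sign whenever $\mu(i,j;l)=\mu(i,j;m)=X$.
\end{center}
We may assume that $O(abe;h)=O(eab;h)>0$. Then $O(abh;e)>0$ and $O(eah;b)>0$. By \eqref{M} and \eqref{comm}, each of the triples $abh$ and $eah$ has equal speeds, so $\mu(a,h;b)=\mu(a,h;e)=X$. Hence $O(ahb;e)=-O(abh;e)$ and $O(ahe;b)=O(eah;b)$ have the same sign, a contradiction.
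\end{proof}

\subsection{Probes}
Call a pair of distinct rows $a,b$ a \emph{probe} if $I(a,b)\neq A$. Let $\phi_{ab}$ be the lumping onto the coarsest partition into modules that refines $\{I(a,b),A\setminus I(a,b)\}$. It is not constant. Probes $c,d$ and lumpings $\phi_{cd}$ for columns are defined in the same way.

\begin{lemma}\label{Support}
Let $a,b$ be a probe, let $\phi=\phi_{ab}:A\to C$, and suppose that $D(\Delta^{ab}_{cd}w)\neq0$. Then there is a unique lumping $\psi:B\to C$ for which $w$ is diagonal. The pair $c,d$ is a probe, $\psi$ has the same fibers as $\phi_{cd}$, and $\{\psi c,\psi d\}=\{\phi a,\phi b\}$.
\end{lemma}
\begin{proof}
The local duality $E=D(\Delta^{ab}_{cd}\,\cdot)$ lives on sectors that still contain every letter. By Proposition \ref{Probe}, Lemma \ref{Diagonal} applies to it, with the indicators of $I(a,b)$ and $I(c,d)$ as labelings. This gives $\psi$ and shows that $c,d$ is a probe. The fibers of $\psi$ refine those of $\phi_{cd}$, so $\phi_{cd}$ has at most as many fibers as $\phi_{ab}$. By transposition the two numbers are equal, so the fibers agree.

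Straighten within the summand of $E$ belonging to $\psi$, so that $w=x_{af}w'$. If $f\in\{c,d\}$, then $\phi a\in\{\psi c,\psi d\}$. Otherwise \eqref{Plucker} gives $D(\Delta^{ab}_{df}x_{ac}w')\neq0$, after possibly exchanging $c$ and $d$. Then $x_{ac}w'$ is diagonal for $\phi$ and some lumping of $B$. Since $w'$ contains a factor $x_{a'c}$, we get $\phi a=\phi a'=\psi c$. So in either case $\phi a\in\{\psi c,\psi d\}$. The same argument applies to $b$, and its transpose applies to $c$ and $d$.
\end{proof}

\begin{proposition}\label{Removal}
Let $a_0,b_0$ be a probe and $\phi=\phi_{a_0b_0}:A\to C$. There is a linear combination $D'$ of dualities induced along $\phi$ with the following property. Every pair $a,b$ with $I(a,b)=I(a_0,b_0)$, $\phi a=\phi a_0$ and $\phi b=\phi b_0$ is inactive for $D-D'$.
\end{proposition}
\begin{proof}
We construct a function $D_\psi$ for each lumping $\psi:B\to C$, and let $D'=\sum_\psi D_\psi$. Number the letters of $C$, and let $w_t$ denote the subsequence of a diagonal monomial formed by its factors in block $t$. Each $D_\psi$ will be supported on diagonal monomials, and equal there to $\pi_C^{-1}G(w_1,w_2,\ldots)$, where $G$ satisfies the duality relations in each argument. Such a $G$ is a linear combination of products of local dualities, so $D_\psi$ is a combination of induced dualities.

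For the pairs $a,b$ in question, both $D$ and $D'$ vanish on $\Delta^{ab}_{cd}w$ unless $w$ is diagonal for some $\psi$ with $\{\psi c,\psi d\}=\{\phi a,\phi b\}$. For $D$ this is Lemma \ref{Support}. Such a $\psi$ is unique, because $w$ contains every column. So it is enough to arrange that $D_\psi=D$ on these elements, and by straightening we may fix the order of the rows of $w$.

\emph{Case 1: $\phi a_0=\phi b_0=1$.} Let $D_\psi$ agree with $D$ on the sorted diagonal monomials $w_1w_2\cdots$. Then $G$ satisfies the duality relations because $D$ does. If the rows of $w$ are sorted by block, then $\Delta^{ab}_{cd}w$ is a combination of sorted monomials, as required.

\emph{Case 2: $\phi a_0=1$ and $\phi b_0=2$.} Since the fibers are modules, $I(a,b)$ is the same for all $a\in A_1$, $b\in A_2$, and $I(c,d)$ is the same for all $c\in B_1$, $d\in B_2$. For such letters and diagonal $w$, prescribe
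$$
D_\psi(x_{ac}x_{bd}w)=g_{12}\,D(\Delta^{ab}_{cd}w).
$$
This gives the required equality, since $x_{ad}x_{bc}$ is not diagonal. By Lemma \ref{Diagonal}(ii), the prescription defines a function $G$. It satisfies the duality relations at all bonds, except possibly the first bond of $w_1$ and the first bond of $w_2$. By symmetry it suffices to check the former. We may assume that $G\neq0$, so that $\psi$ has the fibers of $\phi_{cd}$.

Let $a,a'\in A_1$, $b\in A_2$, $c,c'\in B_1$ and $d\in B_2$. Fix a diagonal monomial $w'$ on the last $L-3$ sites, and write $[F]=D(Fw')$. If $c\neq c'$, then $w'$ contains every column and so determines $\psi$. As $x_{a'd}$ is not diagonal, Lemma \ref{Support} gives $[\Delta^{ab}_{cc'}x_{a'd}]=0$. Its transpose gives $[\Delta^{aa'}_{cd}x_{bc'}]=0$. The same holds after exchanging $a$ with $a'$, or $c$ with $c'$.

Now apply \eqref{A1} to $\delta^{aba'}_{cdc'}=\delta^{aa'b}_{cc'd}$, once for each ordering. With $Z=g_{21}g_{12}^{-2}[\Delta^{aa'}_{cc'}x_{bd}]$, this gives the first of the equations
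$$
[\Delta^{ab}_{cd}x_{a'c'}]-[\Delta^{ab}_{c'd}x_{a'c}]=g_{aa'}Z,\qquad
[\Delta^{ab}_{cd}x_{a'c'}]-[\Delta^{a'b}_{cd}x_{ac'}]=g_{cc'}Z.
$$
The second follows in the same way from \eqref{A2}. These are the relations \eqref{rel} at the first bond of $w_1$.
\end{proof}

\begin{lemma}\label{Spread}
If $a,b$ is inactive and $a,e$ is a probe with $e\neq b$ and $\phi_{ae}(a)\neq\phi_{ae}(b)$, then $a,e$ is inactive.
\end{lemma}
\begin{proof}
Otherwise straightening gives $D(\Delta^{ae}_{cf}x_{bd}w)\neq0$, where $w$ contains a factor $x_{ad'}$. By Lemma \ref{Support}, $c,f$ is a probe and $\phi_{cf}(d)\neq\phi_{cf}(d')$. By Lemma \ref{Inactive}(i), $D(\Delta^{be}_{cf}x_{ad}w)\neq0$ as well. Here the columns $d$ and $d'$ both occur in row $a$, so the transpose of Lemma \ref{Support} gives $\phi_{cf}(d)=\phi_{cf}(d')$, a contradiction.
\end{proof}

\begin{lemma}\label{Graph}
A rate system without probes is uniform. In any rate system, the connected components of the graph whose edges are the probes are modules.
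\end{lemma}
\begin{proof}
Suppose that there are no probes. In each triple, at least two letters have equal rates towards the other two. By \eqref{normal} the three rate pairs agree, and the triple is not cyclic. So the system has one rate pair, and if it is asymmetric, it orients the letters transitively.

For the second claim, let $a,b$ be a probe and suppose that neither $a,e$ nor $b,e$ is one. It suffices to show that $g_{ea}=g_{eb}$. If not, then $b\in I(a,e)$ and $a\in I(b,e)$ give $g_{ae}=g_{ab}$ and $g_{be}=g_{ba}$. Take $h\notin I(a,b)$, so that $g_{ah}\neq g_{ae}$ and $g_{bh}\neq g_{be}$. Then $h\in I(a,e)$ and $h\in I(b,e)$ give $g_{ea}=g_{eh}=g_{eb}$ after all.
\end{proof}

\subsection{Duality}
\begin{proof}[Proof of Theorem \ref{Main}]
Induct on $|A|+|B|$. Suppose first that both systems are uniform. If their rate pairs agree, $D$ is an ASEP duality. If not, $D$ is constant by Proposition \ref{Bad}.

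Otherwise we may assume that $A$ is not uniform. By Lemma \ref{Graph}, the graph of probes has a component with at least two letters, and this component is a module. Inside it, choose a minimal module $N$ with $|N|\geq2$. We claim that there is a combination $D'$ of dualities, induced along a non--constant lumping, such that all pairs in $N$ are inactive for $D-D'$.

Suppose that $N=\{a,a'\}$, and let $a,b$ be a probe. If $b=a'$, apply Proposition \ref{Removal}. If not, then $I(a',b)=I(a,b)$ contains the module $N$, so $\phi_{ab}(a)=\phi_{ab}(a')$. Proposition \ref{Removal} makes both $a,b$ and $a',b$ inactive, and hence also $a,a'$.

Suppose that $|N|\geq3$. By minimality, the only modules of $N$ are $N$ and single letters. In particular $N$ is not uniform, so by Lemma \ref{Graph} the probes of the rate system $N$ form a connected graph on $N$. For any such probe $a,e$, no fiber of $\phi_{ae}$ contains $N$. The fibers meet $N$ in modules, so $\phi_{ae}$ is injective on $N$. Use Proposition \ref{Removal} to make one of these probes inactive. By Lemma \ref{Spread}, no edge of the graph leaves its equivalence class, so the class contains $N$. This proves the claim.

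By Lemma \ref{Inactive}(ii), $D-D'$ is a pullback from a system with fewer letters. The factors of the induced dualities in $D'$ also involve fewer letters. None of the resulting sectors has a singleton. The induction hypothesis and Proposition \ref{Operations} complete the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{AnyDual}]
The span of the $D(\cdot,y)$ is invariant under the self--adjoint operators $H_i$, so the orthogonal projection $P$ onto it commutes with them. Thus $P(\eta,\xi)/\pi_A(\xi)$ is a local self--duality, and Theorem \ref{Main} applies. Under the additional assumptions, the nested self--dualities are multiples of $1$ or of $1_{\{\eta=\xi\}}/\pi_A(\eta)$. So $P$ is a combination of the identity and the projection onto constants.
\end{proof}

\section{Two Types}\label{Two}
We now prove Theorem \ref{TwoTypes}. Singletons are allowed, so only the results of Sections \ref{Construction} and \ref{Algebra} are used.

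\begin{proof}[Proof of part (1)]
The functions \eqref{families} are local dualities by Proposition \ref{Operations} and Lemma \ref{ASEP}. When $k=k'$, the spans of the two families meet only in the multiples of $1_{\{\bar\eta=\bar\xi\}}\prod_{\eta_i\neq0}\rho^i$. So Lemma \ref{ASEP} gives the dimension $m$.

Let $D$ be any local self--duality. We make two observations.

(a) If $\alpha$ is not resonant, then $D(\Delta^{12}_{0c}w)=0$. This is clear if $\lambda_{12}\neq\lambda_{01}$ or $\alpha_1\alpha_2=0$. Otherwise $w$ contains row $1$ or row $2$, which can be straightened to the front. Then Lemma \ref{Repeat}(i) applies, because $\mu(0,c;f)=\kappa_{01}\neq\kappa_{12}$ for all $f$.

(b) $D(\Delta^{12}_{12}w)=0$ unless $w$ is diagonal for the lumping $\eta\mapsto\bar\eta$. Indeed $I(1,2)=\{1,2\}$, so by Lemma \ref{Repeat}(i) and its transpose, $\Delta^{12}_{12}x_{ef}=0$ when exactly one of $e,f$ is $0$. Now apply Lemma \ref{Diagonal}(i).

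Suppose that neither sector is resonant. If $k=k'$, use Lemma \ref{ASEP} to subtract a combination of the second family that agrees with $D$ when all particles of both configurations occupy the first $k$ sites. If $k\neq k'$, subtract nothing. By (a), (b) and straightening, the rows $1,2$ are now inactive. Together with the transpose of (a), this makes the columns $1,2$ inactive too. By Lemmas \ref{Inactive}(ii) and \ref{ASEP}, what remains is in the span of the first family.

Suppose that $\alpha$ is resonant. Let $\tilde g$ be the uniform system obtained by replacing $(g_{12},g_{21})$ with $(g_{10},g_{01})$. On the two words $12$ and $21$, the bond generators of $g$ and $\tilde g$ have the same eigenvalues. They are intertwined by the invertible map that fixes the constants and sends the vector $(g_{12},-g_{21})$ to $(g_{10},-g_{01})$. Applying this map to the order of the two particles, with their positions fixed, intertwines every $H_i$ on $S_\alpha$ with its counterpart for $\tilde g$.

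If $\beta=\alpha$, the local self--dualities therefore correspond to ASEP dualities. They are counted by the $7$ matrices with row and column sums $(L-2,1,1)$. If $\beta$ is not resonant, then (b) and the transpose of (a) show that the columns $1,2$ are inactive, so $D$ depends on $\xi$ only through $\bar\xi$. We again obtain ASEP dualities, now counted by the matrices with row sums $(L-2,1,1)$ and column sums $(L-k',k')$. There are $1$, $3$ or $4$ of these according as $\min(k',L-k')$ is $0$, $1$ or larger, while $m$ is $1$, $2$ or $3$.
\end{proof}

\begin{proof}[Proof of part (2)]
If each sector has at most two letters and the rate pairs differ, then $D$ is constant by Lemmas \ref{Repeat}(i) and \ref{Inactive}(ii). So assume that $\alpha$ contains all three letters. Below, $a,b,e$ and $c,d,f$ denote orderings of $0,1,2$.

There is no two--letter module, so $I(a,b)=\{a,b\}$ for every pair. If $\Delta^{ab}_{cd}x_{af}$ were alive, Lemma \ref{Repeat}(ii) would show that all speeds are equal and $\mu(a,b;e)=\mu(c,d;f)=\kappa_{ab}$. This is impossible, since $e\notin I(a,b)$. The same holds after transposition. So Lemma \ref{Diagonal}(i) and (ii) apply to $D(\Delta^{ab}_{cd}\,\cdot)$, with the blocks $\{a,b\}\times\{c,d\}$ and $\{e\}\times\{f\}$. The reflected statement holds as well.

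Since $L\geq4$, we can choose $a$ with $\alpha_a\geq2$. Suppose that $D(\Delta^{ab}_{cd}\,\cdot)\neq0$. Straightening, and exchanging the names of $c$ and $d$ if necessary, gives $D(\Delta^{ab}_{cd}x_{ac}x_{ef}w)\neq0$ and $g_{ae}=g_{cf}$. Since $x_{af}$ is not diagonal, $D(\Delta^{ab}_{cd}\Delta^{ae}_{cf}w)\neq0$. The reflected statement, applied to the two sites to the left of $\Delta^{ae}_{cf}$, now gives $g_{ab}=g_{cd}$.

Thus the permutation $\theta:(a,b,e)\mapsto(c,d,f)$ preserves the rates of two of the three pairs. It is not a transposition, because the two exchanged letters would form a module. If it is a $3$--cycle, then $g_{01}=g_{12}=g_{20}$ and $g_{10}=g_{21}=g_{02}$. In every case $\theta$ preserves all the rates, and it is determined by $\{c,d\}$.

Since $g_{ae}\neq g_{be}$, Lemma \ref{Diagonal}(ii) shows that $D(\Delta^{ab}_{cd}\,\cdot)$ is supported on monomials in $x_{ac},x_{bd},x_{ef}$, and that it is proportional to $1/\pi_A$ there. So after subtracting multiples of the functions $1_{\{\xi=\theta\eta\}}/\pi_A(\eta)$, we may assume that $a,b$ is inactive.

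Suppose that $a,e$ is still active, so that $D(\Delta^{ae}_{cf}x_{bd}w)\neq0$ for some $c,d,f$ and $w$. Then $w$ contains a factor in row $a$, and the column of this factor is $c$ or $f$. By Lemma \ref{Inactive}(i), $D(\Delta^{be}_{cf}x_{ad}w)\neq0$, which forces every factor of $w$ in row $a$ to lie in column $d$. This is a contradiction. So all pairs are inactive, and $D$ is constant by Lemma \ref{Inactive}(ii).
\end{proof}

\end{document}
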